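\documentclass[12pt, reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\theoremstyle{definition}
\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Pro}[equation]{Proposition}

\def\RR{{\bf R}}
\def\ZZ{{\bf Z}}
\def\SS{{\bf S}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Met}{\operatorname{Met}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\cP}{{\mathcal{P}}}
\newcommand{\cC}{{\mathcal{C}}}
\newcommand{\cU}{{\mathcal{U}}}
\newcommand{\cB}{{\mathcal{B}}}
\newcommand{\cL}{{\mathcal{L}}}

\begin{document}

\title[Eternal mean curvature flows and Morse index]
{Eternal mean curvature flows and Morse index; a Kupka--Smale theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $M^N$ be a closed Riemannian manifold and $\Sigma^k$ a closed connected manifold with $1\le k<N$. A family of immersions $F_t:\Sigma\to M$ is a {\it mean curvature flow} if $\partial_tF=H$, where $H$ is the mean curvature vector. This is the negative gradient flow of volume, and its rest points are the minimal immersions. Under a normal variation $V$, the normal part of the derivative of $H$ is
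\[
L\,V=\Delta^{\perp}V+\sum_{i,j}\langle A(e_i,e_j),V\rangle\,A(e_i,e_j)+\sum_i\big(R(V,e_i)e_i\big)^{\perp}.
\]
At a minimal immersion we write $J=-L$. The {\it Morse index}, $\ind$, is the number of negative eigenvalues of $J$, and the immersion is {\it nondegenerate} if $J$ has no kernel.

A {\it connecting flow} is a nonconstant smooth mean curvature flow, defined for all $t\in\RR$, such that $F_t$ converges smoothly to immersions $F_{\pm}$ as $t\to\pm\infty$. The limits are necessarily minimal. The linearization of the flow is the operator
\[
D=\nabla_t^{\perp}-L
\]
on normal vector fields along $F$. We call $F$ {\it transverse} if $F_\pm$ are nondegenerate and $D$ is onto, acting between spaces of bounded H\"older sections. This is the usual analytic form of the condition that the unstable manifold of $F_-$ meets the stable manifold of $F_+$ transversely along $F$.

\vskip2mm
A Kupka--Smale theorem for a gradient flow has two halves: generically the rest points are nondegenerate, and generically the connecting orbits are transverse. For mean curvature flow, with the metric as the parameter, the first half is the bumpy metric theorem of White. This paper proves the second half.

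\begin{Thm}\label{t:main}
For a generic metric on a closed manifold, every simple connecting flow, of any dimension and codimension, is transverse. In particular this holds for every connecting flow whose backward limit is embedded.
\end{Thm}

For curves on an orientable surface no assumption on the flow is needed:

\begin{Thm}\label{t:curves}
For a generic metric on a closed orientable surface, every connecting flow of closed immersed curves is transverse.
\end{Thm}

\begin{Cor}\label{c:index}
For the metrics and flows of Theorems \ref{t:main} and \ref{t:curves},
\[
\ind F_->\ind F_+\,.
\]
Moreover, the connecting flows uniformly close to $F$ form, up to reparameterization of $\Sigma$, a manifold of dimension $\ind F_--\ind F_+$.
\end{Cor}

A connecting flow is {\it simple} if some point of $M$ has exactly one preimage under
\[
F_-\sqcup F_+:\Sigma\sqcup\Sigma\to M\,.
\]
The volume of $F_+$ is less than that of $F_-$. So if $F_-$ is an embedding, then some point of its image is missed by $F_+$, and the flow is simple. The space $\Met(M)$ of smooth metrics carries the $C^\infty$ topology, and {\it generic} means outside a countable union of nowhere dense sets.

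By Grayson's theorem \cite{Gr}, an embedded curve on a closed orientable surface either shrinks to a point in finite time or accumulates smoothly on closed geodesics. Together with Theorem \ref{t:curves}, this says that curve shortening of embedded curves is a Morse--Smale system for a generic metric.

\vskip2mm
We briefly describe the proof of Theorem \ref{t:main}. If $D$ is not onto, then the adjoint equation has a nonzero decaying solution $\psi$, and we need a change of the metric that pairs nontrivially with $\psi$. The usual way to find such a perturbation is to place it at a point that the orbit visits only once. Here there may be no such point. A moving hypersurface can sweep across the same region many times, and a function on $M$ cannot tell the visits apart.

We place the perturbation at one of the limits instead. The flow approaches $F_+$ like $e^{-\lambda t}$, and $\psi$ decays like $e^{-\mu t}$. Replacing time by the signed distance $s$ to the limit, we find that the tail of the flow contributes to the pairing a density that behaves like the one-sided power $s_+^{\mu/\lambda-1}$. The rest of the flow contributes a smooth density, except where it is tangent to the limit, and we show that this exceptional set has measure zero. A smooth density cannot cancel a one-sided power.

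For Theorem \ref{t:curves} the limits may be multiply covered, and different sheets could cancel each other. Sturm theory rules this out. In higher dimensions some assumption such as simplicity is necessary, even for curves:

\begin{Thm}\label{t:cover}
Every closed manifold of dimension at least $4$ has a nonempty open set of metrics, each with a doubly covered connecting flow of closed curves for which $\ind F_-=1$ and $\ind F_+=2$. These flows are not transverse.
\end{Thm}

Nondegeneracy for generic metrics is due to Abraham \cite{Ab} and Anosov \cite{An} for closed geodesics, and to White \cite{Wh1}, \cite{Wh2} in general. We use it in the form given in \cite{Wh2}: for a generic metric, no closed immersed minimal submanifold has a nontrivial Jacobi field. The ancient flows that leave a minimal submanifold were studied by Choi and Mantoulidis \cite{ChMa}. Morse theory for volume has been developed by methods that avoid transversality, for instance with the Conley index in \cite{Ang3} and with min-max theory in \cite{MMN}.

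The closest transversality results concern other parabolic equations. Weber \cite{We} obtains the Morse--Smale property for the heat flow on the loop space by adding abstract perturbations to the action, and Smith \cite{Sm} builds a Morse homology for a forced mean curvature flow. For scalar semilinear equations, transversality is automatic on an interval (Henry \cite{He}, Angenent \cite{Ang1}). On a circle it is automatic apart from connections of equal index, which are generically absent (Czaja--Rocha \cite{CzRo}, Joly--Raugel \cite{JoRa}). In higher dimensions it holds for a generic nonlinearity (Brunovsk\'y--Pol\'a\v cik \cite{BrPo}, Brunovsk\'y--Joly--Raugel \cite{BJR}). The reduction to an integral identity for the adjoint equation is standard in this literature, and the zero counting in Proposition \ref{p:sturm} is modeled on the one-dimensional results. We know of no published result that achieves transversality for mean curvature flow by varying the metric alone.

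Our results concern smooth flows only. They say nothing about flows through singularities, and we do not construct a Morse complex.

\vskip2mm
In all that follows $\alpha\in(0,1)$ is fixed. We write $X=C^{2+\alpha,1+\alpha/2}$ and $Y=C^{\alpha,\alpha/2}$ for the parabolic H\"older spaces of sections over $\Sigma\times\RR$, or over $\Sigma$ times a half-line. Their elements are bounded but need not decay. The volume measure of $F_t$ is $d\mu_t$. We fix a real analytic structure on $M$; the analytic metrics are then dense in $\Met(M)$.

\section{Jacobi fields along connecting flows}\label{s:linear}

This section collects the linear theory. The methods are standard, but we need precise asymptotics and so include the proofs.

\begin{Lem}\label{l:dich}
Let $J$ be the Jacobi operator of a nondegenerate minimal immersion. There is $\epsilon>0$ with the following property. Suppose that the coefficients of a linear parabolic operator $\cL$ are within $\epsilon$ of those of $\pm\partial_t+J$ in the $Y$-norm on $t\ge T$. Then on $t\ge T+1$ the operator $\cL$ agrees with an isomorphism $X\to Y$ defined on the whole line. Every solution of $\cL w=0$ with finite $X$-norm on $t\ge T$ decays exponentially. The same holds at $-\infty$.
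\end{Lem}

\begin{proof}
Let $P_\pm$ be the positive and negative spectral projections of $J$. The kernel equal to $e^{-tJ}P_+$ for $t>0$ and to $-e^{-tJ}P_-$ for $t<0$ decays exponentially as an operator on $L^2(\Sigma)$. Convolution with it solves $(\partial_t+J)w=f$ for bounded $f$, and the bounded solution is unique by expansion in eigenfunctions. By the interior estimates, $\partial_t+J:X\to Y$ is an isomorphism. Reversing time, so is $-\partial_t+J$.

Interpolate between $\cL$ and $\pm\partial_t+J$ with a cutoff function of $t$. For small $\epsilon$ the result is an isomorphism. It remains one after conjugation by $\exp(\delta\sqrt{1+t^2})$ if $\delta>0$ is small. It maps a suitable cutoff of $w$ to a section with compact support. By uniqueness this cutoff of $w$ lies in the weighted space.
\end{proof}

We will write flows as graphs. Let $G$ be a minimal immersion or a connecting flow for a metric $g_0$. For a small normal field $v$ along $G$ put $G^v=\exp v$, using the exponential map of $g_0$. The fibers of the normal bundle are transverse to the graph, so the quotient of $TM$ by the tangent space of $G^v_t$ is identified with the normal space of $G_t$. For a metric $g$, let
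\begin{equation}\label{e:P}
\cP(g,v)=\text{the class of }\ \partial_tG^v-H_g(G^v)\ \text{ in this quotient.}
\end{equation}
Then $\cP(g,v)=0$ exactly when $G^v$ is a reparameterized mean curvature flow for $g$. This is a quasilinear parabolic system with scalar principal part. At a solution, the derivative $D_v\cP$ is the operator $D$ of the corresponding flow, up to the reparameterization and the identification of normal spaces.

\begin{Lem}\label{l:conv}
Let $G$ be a nondegenerate minimal immersion for $g_0$. For $g$ near $g_0$ there is a unique $g$-minimal graph over $G$ of small $C^{2,\alpha}$-norm. It is nondegenerate and has the same index as $G$.

Suppose that a mean curvature flow for $g$ is, on a half-line, the reparameterized graph over $G$ of a section $w$ with sufficiently small $X$-norm. Then the flow converges to a parameterization of that minimal graph, and $H$ and all its derivatives decay exponentially.
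\end{Lem}

\begin{proof}
The first part follows from the inverse function theorem and the continuity of eigenvalues. For the second, the interior estimates bound all derivatives of $w$. The equation $\cP(g,w)=0$ is autonomous, so $\partial_tw$ solves the linearized equation, whose coefficients are close to those of $\partial_t+J$. By Lemma \ref{l:dich} and the interior estimates, $\partial_tw$ and its derivatives decay exponentially. Hence $w$ converges smoothly to a small stationary solution, and the tangential reparameterizations converge as well.
\end{proof}

For the rest of this section $F$ is a connecting flow with nondegenerate limits, and $J_\pm$ are their Jacobi operators. By Lemma \ref{l:conv} the convergence at both ends is exponential. Since $\partial_td\mu_t=-|H|^2d\mu_t$, the formal adjoint of $D$ with respect to $d\mu_t\,dt$ is
\[
D^*=-\nabla_t^\perp-L+|H|^2 .
\]
Let $\Psi$ be the space of bounded solutions of $D^*\psi=0$. By invariance under time translation, $H$ is a nonzero bounded solution of $DH=0$.

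Identify the normal bundles at different times by $\nabla_t^\perp$-parallel transport, and multiply sections by $(d\mu_t/d\mu_0)^{1/2}$. Then
\begin{equation}\label{e:gauge}
D=\partial_t+B(t)\,,\qquad D^*=-\partial_t+B(t)\,,
\end{equation}
where $B(t)$ is a second order elliptic operator, self-adjoint on a fixed $L^2$ space. As $t\to\pm\infty$, its coefficients converge exponentially, with all derivatives, to those of an operator conjugate to $J_\pm$. We denote this operator by $J_\pm$ too.

\begin{Lem}\label{l:asymp}
Let $w$ be a nonzero bounded solution of $Dw=0$ or of $D^*w=0$. Then $w(\cdot,t)\not\equiv0$ for every $t$. At each end there are $\lambda>0$ and a nonzero eigenfield $w_\pm$ of $J_\pm$ such that, for each $j$ and some $\delta>0$,
\begin{equation}\label{e:asymp}
w=e^{-\lambda|t|}\,w_\pm+O\big(e^{-(\lambda+\delta)|t|}\big)\quad\text{in }C^j(\Sigma)\text{ as }t\to\pm\infty\,.
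\end{equation}
If $Dw=0$, the eigenvalue of $w_+$ is $\lambda$ and that of $w_-$ is $-\lambda$, where $\lambda$ depends on the end. If $D^*w=0$, these signs are reversed.
\end{Lem}

\begin{proof}
We first bound $w$ from below by the logarithmic convexity argument of Agmon and Nirenberg \cite{AgNi}. By reversing time we may assume for this that $\partial_tw=-Bw$. Where $w(\cdot,t)\not\equiv 0$, set $\Lambda=\langle Bw,w\rangle/\|w\|^2$, so that $(\log\|w\|)'=-\Lambda$. By G\r{a}rding's inequality, $\Lambda+c\ge1$ for a constant $c$, and
\[
\Lambda'=\frac{\langle B'w,w\rangle}{\|w\|^2}-2\Big(\frac{\|Bw\|^2}{\|w\|^2}-\Lambda^2\Big)\le C\,e^{-\delta_0|t|}\,(\Lambda+c)
\]
for some $\delta_0>0$. Starting from a time where $w\not\equiv0$, we see that $\Lambda$ is bounded above at later times and bounded below at earlier times. Hence $\|w(t)\|\ge C^{-1}e^{-C|t|}$ for all $t$, after enlarging $C$.

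Now consider the end $+\infty$ for either equation; the other end is the same. Let $\lambda$ be the supremum of the $\beta$ with $\|w(t)\|=O(e^{-\beta t})$. By Lemma \ref{l:dich} and the lower bound, $0<\lambda<\infty$. By the interior estimates, every $C^j$-norm of $w$ is $O(e^{-\beta t})$ for all $\beta<\lambda$. Put $E=J_+$ in the case of $D$ and $E=-J_+$ in the case of $D^*$. Then
\[
\partial_tw+Ew=f\,,\qquad \|f(t)\|=O(e^{-\beta't})\ \text{ for some }\beta'>\lambda\,.
\]
Choose $\beta\in(\lambda,\beta')$ so that $E$ has no eigenvalue in $(\lambda,\beta]$. Solve for the components with eigenvalue above $\beta$ by integrating from $0$, and for the others by integrating from $+\infty$. Up to an error $O(e^{-\beta t})$ in $L^2$, this expresses $w$ through homogeneous solutions with eigenvalues at most $\lambda$. Those with eigenvalue less than $\lambda$ are absent, since they decay too slowly. The one with eigenvalue $\lambda$ is nonzero, by the definition of $\lambda$. This is \eqref{e:asymp} in $L^2$, and interpolation gives it in $C^j$.
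\end{proof}

We call $w_\pm$ the {\it leading terms} of $w$. Observe that $\Psi=0$ whenever $\ind F_+=0$, since the leading term at $+\infty$ of a nonzero $\psi\in\Psi$ has a negative eigenvalue.

\begin{Lem}\label{l:fred}
The operator $D:X\to Y$ is Fredholm of index $\ind F_--\ind F_+$. Its range consists of the $f$ with $\int_\RR\int_\Sigma\langle f,\psi\rangle\,d\mu_t\,dt=0$ for all $\psi\in\Psi$.
\end{Lem}

\begin{proof}
The spectral flow theorem \cite{RoSa} applies to \eqref{e:gauge}. It says that $D$, as a map from $L^2(\RR,H^2)\cap H^1(\RR,L^2)$ to $L^2(\RR,L^2)$, is Fredholm of index $\ind F_--\ind F_+$, and that its cokernel is the $L^2$ kernel of $D^*$. Square integrable solutions of $Dw=0$ or $D^*w=0$ are bounded by the interior estimates. Bounded solutions decay exponentially by Lemma \ref{l:dich}. So the two notions of kernel agree.

Integration by parts shows that $DX$ is orthogonal to $\Psi$. Conversely, let $f\in Y$ be orthogonal to $\Psi$. Using the isomorphisms of Lemma \ref{l:dich} at the two ends and cutting off, we find $V_1\in X$ such that $f-DV_1$ has compact support. This section is still orthogonal to $\Psi$, so it equals $DV_2$ for some $V_2$ in the Sobolev space. By the interior estimates, $V_2\in X$.
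\end{proof}

\section{Conformal variations of an analytic metric}\label{s:conf}

In this section $F$ is again a connecting flow with nondegenerate limits. In the metric $e^{2s\phi}g$ the mean curvature vector is $e^{-2s\phi}(H-ks\nabla^\perp\phi)$. The derivative of $\partial_tF-H$ at $s=0$ is therefore $k\nabla^\perp\phi+2\phi H$. For $\psi\in\Psi$ and $\phi\in C^\infty(M)$ set
\begin{equation}\label{e:theta}
\Theta_\psi(\phi)=\int_\RR\int_\Sigma\langle\psi,\,k\,\nabla\phi+2\,\phi\,H\rangle\,d\mu_t\,dt\,.
\end{equation}
We say that $F$ is {\it movable} if $\Theta_\psi\not\equiv0$ for every nonzero $\psi\in\Psi$. By Lemma \ref{l:fred}, this means that the conformal variations span the cokernel of $D$. Our goal is Corollary \ref{c:simple}, which says that simple flows are movable when the metric is analytic.

Assume from now on in this section that $g$ is analytic. Smooth solutions of analytic quasilinear parabolic systems are analytic in the space variables, and solutions of analytic elliptic systems are analytic; see \cite{Fr}. Applying this to local graphs shows that each $F_t$, and each of $F_\pm$, is an analytic immersion for a suitable analytic structure on $\Sigma$. The eigenfields of $J_\pm$ are then analytic as well. Since $\Sigma$ is connected, a nonzero eigenfield is nonzero on a dense open set.

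Let $S$ be a small embedded minimal $k$-disk in $M$. Choose an orthonormal frame of its normal bundle, and let $(y,z)\in\RR^k\times\RR^{N-k}$ be the corresponding Fermi coordinates, so that $S=\{z=0\}$. We use the frame to regard normal vectors of $S$ as elements of $\RR^{N-k}$. Let $W$ be the set of $(y,\xi)\in S\times\RR^{N-k}$ for which there is a point $(p,t)\in\Sigma\times\RR$ with
\begin{equation}\label{e:W}
F(p,t)=(y,0)\quad\text{and}\quad d\,(\xi\cdot z\circ F)_{(p,t)}=0\,.
\end{equation}
The differential here is taken in both space and time.

\begin{Lem}\label{l:null}
$W$ has measure zero.
\end{Lem}

\begin{proof}
We sort the points of $F^{-1}(S)$ by the rank $r$ of $d(z\circ F)$. By second countability it suffices to work near one point of each rank, and to consider only nearby points of the same rank.

Suppose that $r\ge1$. Some $r$ components of $z\circ F$ have independent differentials, so locally $F^{-1}(S)$ lies in a submanifold $Z$ of dimension $k+1-r$. Choose $r$ local vector fields whose images under $d(z\circ F)$ are independent. A vector $\xi$ satisfying \eqref{e:W} is orthogonal to these images, so it lies in a vector bundle over $Z$ of rank $N-k-r$. The total space has dimension $N+1-2r<N$. Its image in $S\times\RR^{N-k}$ therefore has measure zero.

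Suppose that $r=0$. We show that the corresponding $y$ form a null subset of $S$, by a variant of the usual argument for singular sets of solutions of parabolic equations (cf. \cite{HaLi}). Near $(p,t)$ the flow is a graph $z=u(y,t)$, and $u=\nabla u=0$ at the point in question. Since $S$ is minimal, $u\equiv0$ solves the graph equation. Hence $u$ satisfies a linear system
\begin{equation}\label{e:graph}
\partial_tu=a^{ij}\,\partial_i\partial_ju+b^i\,\partial_iu+c\,u
\end{equation}
with smooth coefficients, where $(a^{ij})$ is a positive definite matrix of scalars.

The function $u(\cdot,t)$ vanishes only to finite order. Otherwise, by analyticity, $F_t(\Sigma)$ would contain an open piece of $S$. Then $H(\cdot,t)$ would vanish on an open set, and hence on all of $\Sigma$. This contradicts Lemma \ref{l:asymp}.

Fix a point $(y,t)$ where the order of vanishing in space is exactly $d\ge2$. There is a spatial derivative $v$ of order $d-2$ of a component of $u$ with $\nabla^2v\ne0$ at this point. Differentiating \eqref{e:graph} gives $\partial_tv=a^{ij}\partial_i\partial_jv$ there, because all spatial derivatives of $u$ of order less than $d$ vanish. We claim that the map $(v,\nabla v)$ has rank at least $2$ at $(y,t)$. If $\partial_tv\ne0$, then $dv$ is a nonzero multiple of $dt$, while some $d(\partial_iv)$ has a nonzero spatial part. If $\partial_tv=0$, then $\nabla^2v$ is nonzero and trace free with respect to $(a^{ij})$, so it has rank at least $2$. This proves the claim.

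All nearby points where $u$ vanishes to order $d$ are zeros of $(v,\nabla v)$. They therefore lie in a submanifold of space-time of dimension $k-1$, whose projection to $S$ has measure zero.
\end{proof}

Fix a nonzero $\psi\in\Psi$. Let $\lambda$ and $\mu$ be the decay rates of $H$ and $\psi$ at $+\infty$, and put
\[
\sigma=\mu/\lambda\,.
\]
Suppose that $S$ is a piece of the limit $F_+$ with the following property. It has a neighborhood that is missed by $F_-$, and whose preimage under $F_+$ consists of $m$ {\it sheets}, each mapped diffeomorphically onto $S$. On the $i$th sheet, Lemma \ref{l:asymp} and integration of $\partial_tF=H$ give
\begin{equation}\label{e:tail}
z\circ F=e^{-\lambda t}\,\big(a_i+o(1)\big)\,,\qquad \psi=e^{-\mu t}\,\big(b_i+o(1)\big)\,,
\end{equation}
uniformly as $t\to\infty$. Here $a_i,b_i:S\to\RR^{N-k}$ are the restrictions to that sheet of $-H_+/\lambda$ and $\psi_+$. Where all the numbers $\xi\cdot a_i(y)$ are nonzero, define
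\begin{equation}\label{e:cpm}
c_\pm(y,\xi)=\sum_{\pm\,\xi\cdot a_i(y)>0}\ \frac{\xi\cdot b_i(y)}{|\xi\cdot a_i(y)|^{\sigma}}\,.
\end{equation}

\begin{Pro}\label{p:power}
Suppose that $\Theta_\psi\equiv0$. Let $(y_0,\xi)\notin W$ satisfy $\xi\cdot a_i(y_0)\ne0$ for all $i$. Then the function on $\RR\setminus\{0\}$ given by
\[
q(s)=\begin{cases}c_+(y_0,\xi)\,s^{\sigma-1}&\text{for }s>0\,,\\ c_-(y_0,\xi)\,|s|^{\sigma-1}&\text{for }s<0\end{cases}
\]
is the restriction of a polynomial. The same holds with the roles of the two ends exchanged.
\end{Pro}

\begin{proof}
Put $h=\xi\cdot z\circ F$. Choose a small neighborhood $U$ of $(y_0,0)$ and a large $T$ with the following properties:\\
1) $F_t(\Sigma)$ misses $U$ for $t\le-T$.\\
2) For $t\ge T$, the set $F_t^{-1}(U)$ lies in the sheets, and on it $C^{-1}e^{-\lambda t}\le|h|\le Ce^{-\lambda t}$.\\
3) $dh\ne0$ on $F^{-1}(U)\cap\{|t|\le T+1\}$.\\
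The first two follow from the choice of $S$ and from \eqref{e:tail}. With $T$ fixed, the third is arranged by shrinking $U$, using $(y_0,\xi)\notin W$ and compactness.

Fix an integer $K>\sigma$. Let $\eta\in C_c^\infty(\RR\setminus\{0\})$ satisfy
\begin{equation}\label{e:mom}
\int s^j\,\eta(s)\,ds=0\quad\text{for }0\le j\le K\,.
\end{equation}
Then $\zeta(s)=\int_{-\infty}^s\eta$ has compact support, and its moments of order less than $K$ vanish. For $\chi\in C_c^\infty(U)$ we test \eqref{e:theta} with
\[
\phi_\epsilon=\chi\ \zeta\Big(\frac{\xi\cdot z}{\epsilon}\Big)\,.
\]
Using a cutoff function of $t$, split $\Theta_\psi(\phi_\epsilon)=I_0+I_1$, where $I_0$ is an integral over $|t|\le T+1$ and $I_1$ is an integral over $t\ge T$.

By 3), we can integrate $I_0$ first over the level sets of $h$. This gives functions $f_1,f_2\in C_c^\infty(\RR)$, independent of $\epsilon$, such that
\[
I_0=\int\Big[f_1(s)\,\epsilon^{-1}\eta(s/\epsilon)+f_2(s)\,\zeta(s/\epsilon)\Big]\,ds\,.
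\]
By Taylor's formula and \eqref{e:mom},
\begin{equation}\label{e:I0}
I_0=O(\epsilon^{K+1})\,.
\end{equation}

In $I_1$, the terms in which $\zeta$ is not differentiated are supported where $e^{-\lambda t}\le C\epsilon$, by 2). Since $|\psi|\le Ce^{-\mu t}$, they contribute $O(\epsilon^\sigma)$. The remaining term has integrand
\[
k\,\epsilon^{-1}\,\chi\ \eta(h/\epsilon)\,\langle\psi,\nabla(\xi\cdot z)\rangle\,.
\]
Substitute $t=\lambda^{-1}\log(1/\epsilon)+\tau$. As $\eta$ has compact support away from $0$, the variable $\tau$ stays in a fixed bounded interval, and the cutoff equals $1$ there for small $\epsilon$. By \eqref{e:tail}, on the $i$th sheet
\[
h/\epsilon\to e^{-\lambda\tau}\,\xi\cdot a_i\,,\qquad \epsilon^{-\sigma}\langle\psi,\nabla(\xi\cdot z)\rangle\to e^{-\mu\tau}\,\xi\cdot b_i
\]
uniformly. The further substitution $s=e^{-\lambda\tau}\,\xi\cdot a_i$ now gives
\begin{equation}\label{e:I1}
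\lim_{\epsilon\to0}\epsilon^{1-\sigma}I_1=\frac k\lambda\int_S\chi\,\Big[c_+\int_0^\infty s^{\sigma-1}\eta\,ds+c_-\int_{-\infty}^0|s|^{\sigma-1}\eta\,ds\Big]\,.
\end{equation}

Since $I_0+I_1=0$ and $K>\sigma$, it follows from \eqref{e:I0} that this limit is zero. As $\chi$ is arbitrary, the bracket vanishes at $y_0$. Thus $\int q\,\eta=0$ for every $\eta\in C_c^\infty(\RR\setminus\{0\})$ satisfying \eqref{e:mom}. By linear algebra, $q$ is a linear combination of $1,s,\dots,s^K$.

Only the asymptotics \eqref{e:tail} were used at the end $+\infty$, and Lemma \ref{l:asymp} provides them at $-\infty$ as well.
\end{proof}

\begin{Cor}\label{c:simple}
For an analytic metric, every simple connecting flow with nondegenerate limits is movable.
\end{Cor}

\begin{proof}
Suppose that $\psi\ne0$ and $\Theta_\psi\equiv0$. Near a point with exactly one preimage under $F_-\sqcup F_+$, one of the two limits provides a disk $S$ as above with $m=1$. Both $a_1$ and $b_1$ are nonzero on a dense open subset of $S$. Hence the conditions
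\[
\xi\cdot a_1(y)>0\,,\qquad \xi\cdot b_1(y)\ne0
\]
define a nonempty open set of pairs $(y,\xi)$. By Lemma \ref{l:null} it contains a pair outside $W$. For this pair $c_+\ne0$ and $c_-=0$. So $q$ vanishes on one half-line but not on the other, and is not a polynomial. This contradicts Proposition \ref{p:power}.
\end{proof}

\section{Curves on surfaces}\label{s:curves}

In this section $M$ is an oriented surface, $\Sigma=\SS^1$, and $F$ is a connecting flow with nondegenerate limits. Normal fields are now functions, and along a closed geodesic $Jw=-w''-K_Mw$, where $K_M$ is the Gauss curvature. We use two classical facts:\\
1) The eigenvalues of $J$ satisfy $\lambda_0<\lambda_1\le\lambda_2<\lambda_3\le\lambda_4<\cdots$, and an eigenfunction for $\lambda_j$ has exactly $2\lceil j/2\rceil$ zeros, all simple; see \cite{CoLe}.\\
2) For a nontrivial solution of a scalar linear parabolic equation on the circle with smooth coefficients, the number of zeros is finite and nonincreasing in time; see \cite{Ang2}.

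The next result holds for every metric.

\begin{Pro}\label{p:sturm}
If $\Psi$ contains a nonzero $\psi$, then $\ind F_-=\ind F_+=2j$ for some $j\ge1$. Moreover, each of the leading terms $H_\pm$ and $\psi_\pm$ has exactly $2j$ zeros.
\end{Pro}

\begin{proof}
Write $i_\pm=\ind F_\pm$, and let $Z$ denote the number of zeros. The zeros of an eigenfunction are simple. So by \eqref{e:asymp}, for large $|t|$ the functions $H$ and $\psi$ have as many zeros as their leading terms. By 2), $Z(H)$ is nonincreasing and $Z(\psi)$ is nondecreasing. By Lemma \ref{l:asymp}, the eigenvalues of $\psi_-$ and $H_+$ are positive, and those of $\psi_+$ and $H_-$ are negative. Using 1) we get
\begin{align*}
2\lceil i_-/2\rceil\le Z(\psi_-)\le Z(\psi_+)&\le2\lfloor i_+/2\rfloor\\
&\le2\lceil i_+/2\rceil\le Z(H_+)\le Z(H_-)\le2\lfloor i_-/2\rfloor\,.
\end{align*}
Equality must hold throughout. Finally, $i_-\ge1$ because $H_-$ has a negative eigenvalue.
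\end{proof}

We call a nondegenerate closed geodesic {\it resonant} if its index is a positive even number $2j$ and $-\lambda_{2j-1}/\lambda_{2j}$ is an integer. When the index is $2j>0$, we have $\lambda_{2j-1}<0<\lambda_{2j}$, so both eigenvalues are simple.

\begin{Cor}\label{c:curves}
If the metric is analytic and $F_+$ is not resonant, then $F$ is movable.
\end{Cor}

\begin{proof}
Suppose that $\psi\ne0$ and $\Theta_\psi\equiv0$, and let $j$ be as in Proposition \ref{p:sturm}. Write $F_\pm$ as the $m_\pm$-fold cover of a prime closed geodesic $\gamma_\pm$.

We first show that $\gamma_-$ and $\gamma_+$ have different images. Suppose not. Then $m_->m_+$, since length decreases along the flow. The lifts of $\psi_-$ and $\psi_+$ to $\RR$ solve eigenvalue equations for the same periodic operator. On average they have $2j/m_-$ and $2j/m_+$ zeros per period, respectively. But $\psi_-$ has the larger eigenvalue, so Sturm's comparison theorem gives $2j/m_-\ge2j/m_+$. This is a contradiction.

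Hence $\gamma_+$ meets $\gamma_-$, and crosses itself, in only finitely many points. We can therefore choose a short arc $S$ of $\gamma_+$ as in Proposition \ref{p:power}, with $m=m_+$, on which $a_1$ and $b_1$ do not vanish.

By Proposition \ref{p:sturm}, the functions $H_+$ and $\psi_+$ belong to the simple eigenvalues $\lambda_{2j}$ and $\lambda_{2j-1}$ of $J_+$. In particular $\sigma=-\lambda_{2j-1}/\lambda_{2j}$ is not an integer. Translation by one period of $\gamma_+$ commutes with $J_+$, so it multiplies each of these two functions by a sign. Each has $2j/m$ simple zeros per period, so the sign is $(-1)^{2j/m}$ for both. It follows that
\[
(a_i,b_i)=\pm(a_1,b_1)\quad\text{for every sheet }i\,.
\]

By Lemma \ref{l:null} there is $(y_0,\xi)\notin W$ with $\xi\cdot a_1(y_0)>0$. All terms in the sum \eqref{e:cpm} for $c_+$ are then equal and nonzero, so $c_+\ne0$. Since $\sigma$ is not an integer, $c_+s^{\sigma-1}$ is not a polynomial on $s>0$. This contradicts Proposition \ref{p:power}.
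\end{proof}

\begin{Lem}\label{l:res}
Let $G$ be a nondegenerate closed geodesic for $g_0$. Among the metrics near $g_0$, those for which the continuation of $G$ is not resonant form an open and dense set.
\end{Lem}

\begin{proof}
We may assume that $\ind G=2j>0$. The ratio $-\lambda_{2j-1}/\lambda_{2j}$ is continuous in the metric, which gives openness.

For density, take Fermi coordinates $(y,z)$ near a point where the underlying prime geodesic does not cross itself. Let $\phi$ be supported in this chart and equal to $-f(y)\,z^2/2$ near the geodesic, where $f\ge0$ and $f\not\equiv0$. In the metric $e^{2s\phi}g$ the curve is still a geodesic, with the same arclength, and the curvature along it is $K_M+sf$. Eigenfunctions have isolated zeros, so both $\lambda_{2j-1}$ and $\lambda_{2j}$ are strictly decreasing in $s$. The ratio is therefore strictly increasing for small $s$.
\end{proof}

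\section{Genericity of transversality}\label{s:generic}

We now pass from movability for a dense set of metrics to transversality for a generic metric. Fix $\Sigma$. Let $\cC$ be the set of pairs $(g,F)$ where $F$ is a connecting flow for $g$ with nondegenerate limits. Unless $M$ is an orientable surface, we also require $F$ to be simple. We give $\cC$ the topology it inherits from
\[
\Met(M)\times C\big([-\infty,\infty],\,C^\infty(\Sigma,M)\big)\,.
\]
This space is separable and metrizable, so every open cover of $\cC$ has a countable subcover.

Fix $(g_0,G)\in\cC$, and let $\cP$ be the map \eqref{e:P} for graphs over $G$. It sends a ball in $X$ smoothly to $Y$. Both $\cP$ and $D_v\cP$ are continuous in $(g,v)$, and $\cP$ is smooth along smooth finite dimensional families of metrics. For $\rho>0$ let
\[
\mathcal{S}(g)=\{v\in X\,:\,\|v\|_X\le\rho\,,\ \cP(g,v)=0\}\,.
\]

\begin{Lem}\label{l:chart}
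There are $\rho>0$ and an open neighborhood $\cU$ of $g_0$ with the following properties.\\
1) If $g\in\cU$ and $v\in\mathcal{S}(g)$, then $G^v$ is a reparameterization of a flow $F$ with $(g,F)\in\cC$. Its limits are the continuations of $G_\pm$. The flow $F$ is transverse if and only if $D_v\cP(g,v)$ is onto.\\
2) Every $(g,F)\in\cC$ sufficiently close to $(g_0,G)$ arises in this way.\\
3) If $g_i\to g\in\cU$ and $v_i\in\mathcal{S}(g_i)$, then a subsequence of $v_i$ converges in $X$ to an element of $\mathcal{S}(g)$.
\end{Lem}

\begin{proof}
A solution $v$ is smooth by the interior estimates. For large $\pm t$, the graph $G^v$ is also a small graph over $G_\pm$, so Lemma \ref{l:conv} applies at both ends. The two limits have different volumes, since this is true of $G_\pm$. So the flow is nonconstant. Having a point with exactly one preimage is a $C^1$-open condition on immersions of a closed manifold, so the flow is simple if $G$ is. The reparameterizations converge smoothly at both ends, and hence preserve the H\"older spaces. This proves 1).

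If $(g,F)$ is close to $(g_0,G)$, then $F_t$ is uniformly close to $G_t$ with all its spatial derivatives. By the flow equation the same is true of the time derivatives. Thus $F$ is the graph of a section with small $X$-norm, which proves 2).

By Lemma \ref{l:fred}, $D_v\cP(g_0,0)$ is Fredholm. Write $X=X_0\oplus X_1$, where $X_0$ is its kernel, and let $Q$ be a projection of $Y$ onto its range. By the implicit function theorem, the small solutions of $Q\cP(g,v_0+v_1)=0$ are given by a continuous function $v_1=v_1(g,v_0)$. Since $X_0$ is finite dimensional, 3) follows after shrinking $\rho$ and $\cU$.
\end{proof}

\begin{Pro}\label{p:nowhere}
The set $\cB$ of $g\in\cU$ for which $D_v\cP(g,v)$ fails to be onto at some $v\in\mathcal{S}(g)$ is nowhere dense.
\end{Pro}

\begin{proof}
Surjectivity is an open condition on bounded operators. So by 3) of Lemma \ref{l:chart}, $\cB$ is closed in $\cU$. It remains to show that no nonempty open subset of $\cU$ is contained in $\cB$.

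In such an open set choose an analytic metric $g$. If $M$ is an orientable surface, use Lemma \ref{l:res} to choose $g$ so that, in addition, the continuation of $G_+$ is not resonant. By Corollary \ref{c:simple} or Corollary \ref{c:curves}, every flow given by an element of $\mathcal{S}(g)$ is movable.

The cokernels are finite dimensional and $\mathcal{S}(g)$ is compact. We can therefore find $\phi_1,\dots,\phi_l\in C^\infty(M)$ such that, with
\[
g_s=\exp\Big(2\sum_{i=1}^l s_i\phi_i\Big)\,g\,,
\]
the map $(s,v)\mapsto\cP(g_s,v)$ has surjective derivative at $(0,v)$ for all $v\in\mathcal{S}(g)$. By 3) of Lemma \ref{l:chart}, the derivative is also surjective at $(s,v)$ for all small $s$ and all $v\in\mathcal{S}(g_s)$.

Near the compact set of these points, the zero set of $(s,v)\mapsto\cP(g_s,v)$ is a smooth finite dimensional manifold. By Sard's theorem, its projection to $\RR^l$ has regular values $s$ arbitrarily close to $0$. At a point lying over a regular value, $D_v\cP$ is onto. Hence $g_s\notin\cB$.
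\end{proof}

\begin{proof}
(of Theorems \ref{t:main} and \ref{t:curves}).
Countably many of the neighborhoods in 2) of Lemma \ref{l:chart} cover $\cC$, and there are only countably many $\Sigma$ up to diffeomorphism. Remove from $\Met(M)$ the corresponding sets $\cB$, which are nowhere dense by Proposition \ref{p:nowhere}. For each remaining metric $g$, every $F$ with $(g,F)\in\cC$ is transverse. By the bumpy metric theorem we may assume also that all closed minimal immersions are nondegenerate. Then every flow in the two theorems belongs to $\cC$.
\end{proof}

\begin{proof}
(of Corollary \ref{c:index}).
Since $D$ is onto, Lemma \ref{l:fred} shows that its kernel has dimension $\ind F_--\ind F_+$. The kernel contains $H\ne0$, which gives the inequality. The second statement follows from the implicit function theorem and Lemma \ref{l:chart}, applied with $G=F$.
\end{proof}

\section{Multiply covered flows; Theorem \ref{t:cover}}\label{s:cover}

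The example is a flow of circles whose forward limit is stable but has an unstable double cover.

\begin{proof}
(of Theorem \ref{t:cover}).
Let $\mathcal{R}$ be the diagonal matrix $\operatorname{diag}(-1,-1,1,\dots,1)$ acting on $\RR^{N-2}$. Consider the quotient of $\RR\times\RR\times\RR^{N-2}$ by
\[
(\theta,x,w)\sim(\theta+1,\,x,\,\mathcal{R}w)\,.
\]
Since $\det\mathcal{R}=1$, this is diffeomorphic to $\SS^1\times\RR^{N-1}$, and so it embeds in $M$. Near the annulus $\{w=0,\ 0\le x\le\pi\}$ take the metric
\[
f^2\,d\theta^2+dx^2+|dw|^2\,,\qquad f=1+\epsilon\cos x+\tfrac12\,\langle E(x)\,w,w\rangle\,,
\]
and extend it to $M$. Here $\epsilon>0$ is small, and $E(x)$ is a smooth family of diagonal matrices with
\[
E(0)=\operatorname{Id}\,,\qquad E(\pi)=\operatorname{diag}(-\epsilon,-\epsilon,1,\dots,1)\,.
\]

The circles $\{w=0,\ x=x(t)\}$ move by mean curvature when
\[
x'=\frac{\epsilon\sin x}{1+\epsilon\cos x}\,.
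\]
This gives a connecting flow $G$ from the closed geodesic at $x=0$ to the one at $x=\pi$. Along either geodesic,
\[
J=-f^{-2}\,\partial_\theta^2+f^{-1}\,\Hess f\,,
\]
where the Hessian is taken in $(x,w)$ and is diagonal. The eigenvalues of $J$ are therefore
\[
\pi^2n^2f^{-2}+\beta\,f^{-1}\,,
\]
where $\beta$ is a diagonal entry of $\Hess f$ and $n\in\ZZ$. On the simple circles, $n$ is odd in the two directions reversed by $\mathcal{R}$ and even in the others. On their double covers, every $n$ occurs in every direction.

For small $\epsilon$ none of these eigenvalues is zero, and one is negative exactly when $n=0$ and $\beta<0$. At $x=0$ the only negative entry is in the $x$-direction. At $x=\pi$ the negative entries are in the two reversed directions. Thus $G_-$ and $G_+$ have indices $1$ and $0$, while their double covers have indices $1$ and $2$.

Since $\ind G_+=0$, we have $\Psi=0$, and $G$ is transverse. By the implicit function theorem and Lemma \ref{l:chart}, every nearby metric has a connecting flow $\tilde G$ close to $G$. The double covers of its limits are still nondegenerate, with indices $1$ and $2$. Let $F$ be the double cover of $\tilde G$. By Lemma \ref{l:fred} its operator $D$ has Fredholm index $-1$, so $F$ is not transverse.
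\end{proof}

\begin{thebibliography}{9999}
\frenchspacing

\bibitem[Ab]{Ab}
R. Abraham, Bumpy metrics, {\it Proc. Sympos. Pure Math.} 14, AMS (1970) 1--3.

\bibitem[AgNi]{AgNi}
S. Agmon and L. Nirenberg, Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space, {\it Comm. Pure Appl. Math.} 20 (1967) 207--229.

\bibitem[Ang1]{Ang1}
S.B. Angenent, The Morse--Smale property for a semilinear parabolic equation, {\it J. Differential Equations} 62 (1986) 427--442.

\bibitem[Ang2]{Ang2}
S.B. Angenent, The zero set of a solution of a parabolic equation, {\it J. Reine Angew. Math.} 390 (1988) 79--96.

\bibitem[Ang3]{Ang3}
S.B. Angenent, Curve shortening and the topology of closed geodesics on surfaces, {\it Ann. of Math.} 162 (2005) 1187--1241.

\bibitem[An]{An}
D.V. Anosov, Generic properties of closed geodesics, {\it Izv. Akad. Nauk SSSR Ser. Mat.} 46 (1982) 675--709.

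\bibitem[BJR]{BJR}
P. Brunovsk\'y, R. Joly, and G. Raugel, Generic transversality of heteroclinic and homoclinic orbits for scalar parabolic equations, {\it J. Dynam. Differential Equations} 34 (2022).

\bibitem[BrPo]{BrPo}
P. Brunovsk\'y and P. Pol\'a\v cik, The Morse--Smale structure of a generic reaction-diffusion equation in higher space dimension, {\it J. Differential Equations} 135 (1997) 129--181.

\bibitem[ChMa]{ChMa}
K. Choi and C. Mantoulidis, Ancient gradient flows of elliptic functionals and Morse index, {\it Amer. J. Math.} 144 (2022) 541--573.

\bibitem[CoLe]{CoLe}
E.A. Coddington and N. Levinson, Theory of ordinary differential equations, Chapter 8, McGraw-Hill, 1955.

\bibitem[CzRo]{CzRo}
R. Czaja and C. Rocha, Transversality in scalar reaction-diffusion equations on a circle, {\it J. Differential Equations} 245 (2008) 692--721.

\bibitem[Fr]{Fr}
A. Friedman, On the regularity of the solutions of non-linear elliptic and parabolic systems of partial differential equations, {\it J. Math. Mech.} 7 (1958) 43--59.

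\bibitem[Gr]{Gr}
M.A. Grayson, Shortening embedded curves, {\it Ann. of Math.} 129 (1989) 71--111.

\bibitem[HaLi]{HaLi}
Q. Han and F.-H. Lin, Nodal sets of solutions of parabolic equations II, {\it Comm. Pure Appl. Math.} 47 (1994) 1219--1238.

\bibitem[He]{He}
D. Henry, Some infinite-dimensional Morse--Smale systems defined by parabolic partial differential equations, {\it J. Differential Equations} 59 (1985) 165--205.

\bibitem[JoRa]{JoRa}
R. Joly and G. Raugel, Generic Morse--Smale property for the parabolic equation on the circle, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 27 (2010) 1397--1440.

\bibitem[MMN]{MMN}
F.C. Marques, R. Montezuma, and A. Neves, Morse inequalities for the area functional, {\it J. Differential Geom.} 124 (2023) 81--111.

\bibitem[RoSa]{RoSa}
J. Robbin and D. Salamon, The spectral flow and the Maslov index, {\it Bull. London Math. Soc.} 27 (1995) 1--33.

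\bibitem[Sm]{Sm}
G. Smith, Eternal forced mean curvature flows III -- Morse homology, arXiv:1601.03437.

\bibitem[We]{We}
J. Weber, Morse homology for the heat flow, arXiv:1003.4350.

\bibitem[Wh1]{Wh1}
B. White, The space of minimal submanifolds for varying Riemannian metrics, {\it Indiana Univ. Math. J.} 40 (1991) 161--200.

\bibitem[Wh2]{Wh2}
B. White, On the bumpy metrics theorem for minimal submanifolds, {\it Amer. J. Math.} 139 (2017) 1149--1155.

\end{thebibliography}
\end{document}
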